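\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\coker}{\operatorname{Coker}}

\begin{document}

\title[A short proof of deformation]{A short proof that $F$-fullness and $F$-anti-nilpotency deform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be a nonzerodivisor in the maximal ideal of a Noetherian local ring $R$ of characteristic $p>0$. Ma and Quy showed that $F$-fullness and $F$-anti-nilpotency pass from $R/(x)$ to $R$. We derive both statements from one lemma, proved by induction on the power of $x$ that kills a local cohomology class. The only input is the long exact sequence of local cohomology. We also recover their results on the deformation of $F$-injectivity.
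\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\fm)$ is a Noetherian local ring of characteristic $p>0$ and $x\in\fm$ is a regular element. The Frobenius map of $R$ acts on each local cohomology module $H^i_\fm(R)$, and several classes of $F$-singularities are defined by this action. Such a class is said to \emph{deform} if it contains $R$ whenever it contains $R/(x)$.

Fedder \cite{F83} showed that $F$-purity does not deform, and that $F$-injectivity does when $R$ is Cohen--Macaulay. Further positive results on $F$-injectivity appear in \cite{HMS14,MQ18,DM22}, but Schwede and Simpson \cite{SS26} recently found a counterexample to the general statement. Two nearby conditions behave better: $F$-anti-nilpotency, which originates in \cite{EH08}, and $F$-fullness (see Section 2 for the definitions). The purpose of this note is to give a short proof of the following theorem of Ma and Quy \cite[Theorem 1.1]{MQ18}.

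\begin{theorem}[Theorem \ref{deform}, Corollary \ref{strong}]\label{main}
With $R$ and $x$ as above, the following hold.
\begin{enumerate}
\item $R$ is $F$-anti-nilpotent whenever $R/(x)$ is.
\item $R$ is $F$-full whenever $R/(x)$ is.
\item $R$ is both $F$-full and $F$-injective whenever $R/(x)$ is.
\end{enumerate}
\end{theorem}

The proof in \cite{MQ18} has three stages. The first shows that $x$ is a \emph{surjective element} in the sense of \cite{HMS14}, and deduces from a direct limit over the rings $R/(x^n)$ that $x$ acts surjectively on every $H^i_\fm(R)$. The second builds a diagram of short exact sequences modulo $\bigcap_t x^tN$, where $N$ is an $F$-stable submodule. The third treats (1) and (2) by separate arguments, each using the descending chain condition. Dao, De Stefani and Ma \cite[Theorem 3.1]{DDM21} later gave another proof of (2), in a form that also applies in other characteristics. It keeps the first stage, and continues by local duality over a regular ring mapping onto $\widehat R$.

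Here (1) and (2) are both special cases of Lemma \ref{key}. Its proof needs no surjective elements, quotient diagrams, chain conditions or duality. The surjectivity of $x$ on local cohomology is part of its conclusion, and this gives (3). The argument also works one degree at a time: for $H^i_\fm(R)$ to be full or anti-nilpotent, it is enough that $H^{i-1}_\fm(R/(x))$ be so.

Several ingredients come from earlier work. The twisted action $x^{p-1}F$ goes back to Fedder \cite{F83}. Lemma \ref{anti} is an observation of Ma and Quy, who also exploit the growth of the factor $x^{p^e-1}$ in the proof of \cite[Theorem 4.2]{MQ18}. Our induction is akin, under Matlis duality, to the step in \cite{DDM21} where an element is divided by the largest possible power of $x$. Our contribution is to show that this growth suffices by itself, and that it can be applied inside any $F$-stable submodule.

For completeness we also prove the second theorem announced in \cite{MQ18}. Here we follow the original argument, which is already short.

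\begin{theorem}[Theorem \ref{perfect}]
Assume that $R/\fm$ is perfect, that $R/(x)$ is $F$-injective, and that each $H^i_\fm(R)/xH^i_\fm(R)$ has finite length. Then $x^{p-1}F$ acts injectively on each $H^i_\fm(R)$, and so $R$ is $F$-injective.
\end{theorem}

\section{Definitions and preliminaries}

\subsection{Frobenius actions}
An additive map $F\colon M\to M$ on an $R$-module is a \emph{Frobenius action} if $F(ru)=r^pF(u)$ for $r\in R$ and $u\in M$. A submodule $N$ is \emph{$F$-stable} if $F(N)\subseteq N$. We write $\langle S\rangle$ for the $R$-span of a subset $S\subseteq M$.

We call $M$ \emph{full} if $M=\langle F(M)\rangle$. In that case $M=\langle F^e(M)\rangle$ for all $e\ge1$, by induction, because $F(\langle F^e(M)\rangle)\subseteq\langle F^{e+1}(M)\rangle$. We call $M$ \emph{anti-nilpotent} if $F$ acts injectively on $M/N$ for each $F$-stable submodule $N$.

\begin{lemma}[{\cite[Lemma 2.1]{MQ18}}]\label{anti}
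$M$ is anti-nilpotent exactly when all of its $F$-stable submodules are full.
\end{lemma}

\begin{proof}
Let $N$ be $F$-stable. Then so is $\langle F(N)\rangle$, and $F$ kills $N/\langle F(N)\rangle$. If $M$ is anti-nilpotent, this quotient must be zero. For the converse, let $F(u)\in N$. Then $N+Ru$ is $F$-stable, hence full, and so $u\in\langle F(N+Ru)\rangle\subseteq N$.
\end{proof}

\subsection{Local cohomology}
Raising each component of a \v{C}ech cochain to the $p$-th power defines the natural Frobenius action $F$ on $H^i_\fm(R)$, and likewise on $H^i_\fm(R/(x))$. These modules are zero for $i<0$.

\begin{definition}
The ring $R$ is \emph{$F$-full} if every $H^i_\fm(R)$ is full, \emph{$F$-anti-nilpotent} if every $H^i_\fm(R)$ is anti-nilpotent, and \emph{$F$-injective} if $F$ is injective on every $H^i_\fm(R)$.
\end{definition}

For each $e\geq 1$ there is a commutative diagram of additive maps with exact rows:
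$$
\begin{CD}
0 @>>> R @>x>> R @>>> R/(x) @>>> 0\\
@. @Vx^{p^e-1}F^eVV @VF^eVV @VF^eVV \\
0 @>>> R @>x>> R @>>> R/(x) @>>> 0.
\end{CD}
$$
The same holds for the corresponding \v{C}ech complexes. Hence the $R$-linear connecting map $\delta=\delta_i\colon H^{i-1}_\fm(R/(x))\to H^i_\fm(R)$ satisfies
\begin{equation}\label{delta}
\im\delta=(0:_{H^i_\fm(R)}x)
\qquad\text{and}\qquad
\delta\circ F^e=x^{p^e-1}F^e\circ\delta.
\end{equation}
The long exact sequence also gives
\begin{equation}\label{kernel}
\ker\delta\cong H^{i-1}_\fm(R)/xH^{i-1}_\fm(R).
\end{equation}
Finally, since $x\in\fm$, each element of $H^i_\fm(R)$ is killed by a power of $x$. We will use nothing else about local cohomology.

\section{Deformation of $F$-fullness and $F$-anti-nilpotency}

Both deformation statements rest on the next lemma.

\begin{lemma}\label{key}
Let $M$ be an $F$-stable submodule of $H^i_\fm(R)$. Then $K=\delta^{-1}(M)$ is an $F$-stable submodule of $H^{i-1}_\fm(R/(x))$. If $K$ is full, then $M=x\langle F(M)\rangle$. In particular, $M$ is then full and $xM=M$.
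\end{lemma}

\begin{proof}
By \eqref{delta}, $K$ is $F$-stable and $\delta(K)=(0:_Mx)$. Suppose $K$ is full, and put $N=x\langle F(M)\rangle\subseteq M$. Given $n\ge0$, choose $e$ with $p^e\ge n+2$. By \eqref{delta} again,
$$
(0:_Mx)=\delta\big(\langle F^e(K)\rangle\big)\subseteq x^{p^e-1}\langle F^e(M)\rangle\subseteq x^nN.
$$
We now show that $(0:_Mx^n)\subseteq N$ by induction on $n$, the case $n=0$ being trivial. If $u\in M$ and $x^{n+1}u=0$, the display gives $x^nu=x^nv$ for some $v\in N$. Then $u-v\in(0:_Mx^n)\subseteq N$, so $u\in N$. As $M$ is the union of the submodules $(0:_Mx^n)$, we get $M=N$. The last assertion follows because $N$ lies in both $\langle F(M)\rangle$ and $xM$.
\end{proof}

\begin{theorem}\label{deform}
Fix $i\ge0$.
\begin{enumerate}
\item If $H^{i-1}_\fm(R/(x))$ is anti-nilpotent, then $H^i_\fm(R)$ is anti-nilpotent.
\item If $H^{i-1}_\fm(R/(x))$ is full, then $H^i_\fm(R)$ is full and $xH^i_\fm(R)=H^i_\fm(R)$.
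\end{enumerate}
In particular, $F$-anti-nilpotency and $F$-fullness deform.
\end{theorem}

\begin{proof}
For (1), let $M\subseteq H^i_\fm(R)$ be $F$-stable. The $F$-stable submodule $\delta^{-1}(M)$ is full by Lemma \ref{anti}, so $M$ is full by Lemma \ref{key}. Thus $H^i_\fm(R)$ is anti-nilpotent by Lemma \ref{anti}. Part (2) is Lemma \ref{key} with $M=H^i_\fm(R)$.
\end{proof}

\begin{remark}
We never used that $R$ is local or that $H^i_\fm(R)$ is Artinian. Theorem \ref{deform} therefore holds, with the same proof, for $H^i_I(R)$, where $R$ is any Noetherian ring of characteristic $p$ and $I$ is any ideal containing the regular element $x$.
\end{remark}

\section{Consequences for $F$-injectivity}

We start with a standard diagram chase; compare \cite[Lemma A.1]{HMS14} and \cite[Proposition 3.7]{MQ18}. Note that $\ker\delta$ is $F$-stable by \eqref{delta}.

\begin{lemma}\label{chase}
If $F$ is injective on $H^{i-1}_\fm(R/(x))/\ker\delta$, then $x^{p-1}F$, and hence $F$, is injective on $H^i_\fm(R)$.
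\end{lemma}

\begin{proof}
The kernel of $x^{p-1}F$ is a submodule of $H^i_\fm(R)$. If it is nonzero, it contains a nonzero element killed by $x$, which by \eqref{delta} has the form $\delta(z)$. Then $\delta(F(z))=x^{p-1}F(\delta(z))=0$. The hypothesis forces $\delta(z)=0$, a contradiction.
\end{proof}

The next corollary completes the proof of Theorem \ref{main}.

\begin{corollary}\label{strong}
Suppose $R/(x)$ is $F$-full and $F$-injective. Then $R$ is $F$-full and $F$-injective.
\end{corollary}

\begin{proof}
By Theorem \ref{deform} (2), $R$ is $F$-full and $x$ is surjective on every $H^i_\fm(R)$. So $\ker\delta_i=0$ for all $i$ by \eqref{kernel}, and Lemma \ref{chase} applies.
\end{proof}

When the residue field is perfect, a kernel of finite length does no harm.

\begin{theorem}[{\cite[Theorem 1.2]{MQ18}}]\label{perfect}
Assume that $k=R/\fm$ is perfect, that $R/(x)$ is $F$-injective, and that each $H^i_\fm(R)/xH^i_\fm(R)$ has finite length. Then $x^{p-1}F$ acts injectively on each $H^i_\fm(R)$, and so $R$ is $F$-injective.
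\end{theorem}

\begin{proof}
Fix $i$. By \eqref{kernel}, the $F$-stable submodule $L=\ker\delta_i$ has finite length. For large $e$ we have $F^e(\fm L)\subseteq\fm^{p^e}L=0$, so $\fm L=0$ by injectivity of $F$. Thus $F$ is an injective $p$-linear endomorphism of the finite dimensional $k$-vector space $L$. Since $k$ is perfect, $F(L)$ is a subspace of the same dimension as $L$, so $F(L)=L$.

Now let $z\in H^{i-1}_\fm(R/(x))$ with $F(z)\in L$. Then $F(z)=F(w)$ for some $w\in L$, and hence $z=w\in L$. So $F$ is injective on $H^{i-1}_\fm(R/(x))/L$, and Lemma \ref{chase} applies.
\end{proof}

\end{document}
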